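% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=1200
\parskip=6pt

\def\C{\Bbb C}
\def\A{A^{(1)}_1}

\centerline{\bf LINEAR RELATIONS AMONG REDUCED SCHUR FUNCTIONS}
\centerline{\bf AND THE LAPLACE EXPANSION}

\vskip 0.5in
\centerline{\bf Abstract}

A short proof is given of the formula of Ariki, Nakajima and Yamada for
$2$-reduced Schur functions. The alternant is expanded along its columns
of even exponent. At points where the even power sums vanish, the formula
holds term by term in this expansion.

\document

\heading
\S 0 INTRODUCTION
\endheading

Our purpose is to derive the linear relations among $2$-reduced Schur
functions from the expansion of one determinant.

In 1995, Ariki, Nakajima and Yamada [1] described the weight vectors of
the basic $\A$-module by these functions. Their main result
[1, Theorem 3] expands each of them in a distinguished base, with signed
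Littlewood-Richardson coefficients. The proof appeared in [2], for an
arbitrary modulus $r$. It presents the space of reduced Schur functions by
generators and relations, establishes the base by a filtration and a
dimension count, and then verifies that the proposed expansion satisfies
every relation. Leclerc and Leidwanger [7] later explained the role of cores
and quotients by comparing two realizations of the basic module (see also
[8]). From that point of view, the formula holds because multiplication by
the power sum $p_{2k}$ acts on the $2$-quotient as
$p_k\otimes 1+1\otimes p_k$. This is checked by the Murnaghan-Nakayama rule
and a comparison of the signs of rim hooks in a diagram and in its quotient.
Such operators are used in the recent paper [6], and related formulas for
odd primes are obtained from wreath products in [4].

In this note we evaluate both sides of the formula at finitely many complex
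numbers. After a Laplace expansion, each term of the formula becomes the
definition of the Littlewood-Richardson coefficients. The proof needs no
base theorem, no operators and no Murnaghan-Nakayama rule, and the only
hooks that occur are dominoes. The linear independence stated in
[1, Theorem 2] comes out afterwards as a consequence.

Two ingredients are borrowed. The idea that reduction makes the two sets of
variables of the quotient negatives of each other is implicit in
[2, Proposition 3.4] and belongs to the picture of [7]. Sorting the columns
of an alternant by residue goes back to Littlewood [9, Chapter VII] (see
[3, \S 4]), and the resulting sum over subsets is of the kind called an
overlap identity in [11]. What we add is to combine the two at suitable
points, where they prove the formula directly.

\heading
\S 1 REVIEW OF SCHUR FUNCTIONS AND $2$-QUOTIENTS
\endheading

We keep the conventions of [1]. Let $t=(t_1,t_2,\ldots)$, and let $\chi_Y$
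be the irreducible character of the symmetric group attached to a Young
diagram $Y$. The Schur function and the $2$-reduced Schur function are
$$
S_Y(t)=\sum_{\nu_1+2\nu_2+\cdots=|Y|}\chi_Y(1^{\nu_1}2^{\nu_2}\cdots)
\prod_j\frac{t_j^{\nu_j}}{\nu_j!},
\qquad
S^{red}_Y(t)=S_Y(t_1,0,t_3,0,\ldots).
$$
Note that $S_\emptyset=1$ and that $S_Y$ involves only
$t_1,\ldots,t_{|Y|}$. For a finite sequence $z=(z_1,\ldots,z_m)$ put
$$
p_j(z)=\sum_i z_i^j,\qquad
[z]=\left(p_1(z),\frac{p_2(z)}2,\frac{p_3(z)}3,\ldots\right),\qquad
\Delta(z)=\prod_{i<j}(z_i-z_j).
$$
We use three textbook formulas [10, I.3, I.7, I.9]. The first is Frobenius'
formula: if $Y=(y_1,\ldots,y_m)$ has at most $m$ rows, then
$$
\det\left(z_i^{\,y_j+m-j}\right)_{1\le i,j\le m}=\Delta(z)\,S_Y([z]).
\tag 1
$$
(For $m=0$ both sides are $1$.) The second says that passing to the
transpose $Y'$ multiplies $\chi_Y$ by the sign character:
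$$
S_Y(-t)=(-1)^{|Y|}S_{Y'}(t). \tag 2
$$
The third defines the Littlewood-Richardson coefficients:
$$
S_A(t)S_B(t)=\sum_{|C|=|A|+|B|}LR^C_{AB}\,S_C(t). \tag 3
$$

Let $N$ be even and let $Y$ have at most $N$ rows. Its $\beta$-set is the
decreasing sequence $X=(x_1,\ldots,x_N)$ with $x_j=y_j+N-j$. For $i=0,1$,
suppose that $m_i$ entries of $X$ are congruent to $i$ modulo $2$, and write
them in decreasing order as
$$
2\left(y^{(i)}_k+m_i-k\right)+i\qquad(1\le k\le m_i). \tag 4
$$
This defines a diagram $Y^{(i)}=(y^{(i)}_1,\ldots,y^{(i)}_{m_i})$, which
does not depend on the even number $N$. Removing $2$-hooks (dominoes) from
$Y$ as long as possible leaves the $2$-core $K$. The map
$Y\mapsto\tau(Y)=(K;Y^{(0)},Y^{(1)})$ is a bijection onto the triplets
formed by a $2$-core and two arbitrary diagrams, and
$|Y|=|K|+2|Y^{(0)}|+2|Y^{(1)}|$ [5, \S 2.7]. The $2$-sign is
$\delta_2(Y)=(-1)^q$, where $q$ counts the vertical dominoes removed on the
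way from $Y$ to $K$. In [1] it is written $\delta_2(K;Y^{(0)},Y^{(1)})$.

\heading
\S 2 THE LINEAR RELATIONS
\endheading

Let $z=(z_1,\ldots,z_N)$ with $N$ even. For $I\subset\{1,\ldots,N\}$ we
write $J$ for the complement of $I$, and $z_I^2$ for the sequence
$(z_i^2)_{i\in I}$.

\proclaim{Proposition 1} Let $K$ be a $2$-core with at most $N$ rows. There
are polynomials $c_I(z)$, depending only on $K$, $N$ and $I$, such that
$$
\delta_2(Y)\,\Delta(z)\,S_Y([z])
=\sum_I c_I(z)\,S_{Y^{(0)}}([z_I^2])\,S_{Y^{(1)}}([z_J^2])
$$
for every $Y$ with $2$-core $K$ and at most $N$ rows.
\endproclaim

\demo{Proof} Let $e(Y)$ be the number of pairs $i<j$ with $x_i$ odd and
$x_j$ even. Removing a horizontal domino lowers one $x_j$ by $2$, so the
sequence of parities of $X$ is unchanged. Removing a vertical domino
replaces two neighbouring entries $(x+1,x)$ by $(x,x-1)$, so two adjacent,
different parities are interchanged. Hence $m_0$ and $m_1$ are the same for
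$Y$ as for $K$, and
$$
(-1)^{e(Y)}=(-1)^{e(K)}\delta_2(Y).
$$

In the determinant $\det(z_i^{x_j})=\Delta(z)S_Y([z])$, move the $m_0$
columns of even exponent to the left, keeping the order within each parity.
This multiplies it by $(-1)^{e(Y)}$. Now take the Laplace expansion along
these columns. By (4) and (1), the minor on a set $I$ of $m_0$ rows and its
complementary minor are
$$
\Delta(z_I^2)\,S_{Y^{(0)}}([z_I^2])
\qquad\text{and}\qquad
\Delta(z_J^2)\,S_{Y^{(1)}}([z_J^2])\prod_{j\in J}z_j .
$$
Their product enters with a sign $\varepsilon_I$ that depends only on $I$.
So we may take
$c_I(z)=(-1)^{e(K)}\varepsilon_I\,\Delta(z_I^2)\Delta(z_J^2)
\prod_{j\in J}z_j$ if $|I|=m_0$, and $c_I=0$ otherwise. \qed
\enddemo

We next choose the points of evaluation. Call $z\in\C^N$ {\it admissible} if
$$
\Delta(z)\ne0\qquad\text{and}\qquad p_2(z)=p_4(z)=\cdots=p_N(z)=0 .
$$

\proclaim{Proposition 2} Let $N\ge4$ be even. A polynomial
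$F\in\C[t_1,t_3,\ldots,t_{N-1}]$ that vanishes at $t=[z]$ for every
admissible $z$ is zero.
\endproclaim

\demo{Proof} Take any $t_1,t_3,\ldots,t_{N-1}\in\C$ and put
$t_2=t_4=\cdots=t_N=0$. By Newton's identities there is a unique monic
polynomial of degree $N$ whose roots $z$ satisfy $p_j(z)=jt_j$ for
$1\le j\le N$. Its coefficients, and hence its discriminant $D$, are
polynomials in $t_1,t_3,\ldots,t_{N-1}$. Wherever $D\neq0$ the roots are
admissible, so $DF=0$ identically. The roots of $w^N-w$ are distinct, and the
only nonzero one among their power sums $p_1,\ldots,p_N$ is $p_{N-1}$. Thus
$D$ is not the zero polynomial, and $F=0$. \qed
\enddemo

We can now prove the main result of [1].

\proclaim{Theorem 3} Let $\tau(Y)=(K;Y^{(0)},Y^{(1)})$ and
$n=|Y^{(0)}|+|Y^{(1)}|$. Then
$$
S^{red}_Y(t)=(-1)^{|Y^{(0)}|}\,\delta_2(Y)
\sum_{|Z^{(1)}|=n}LR^{Z^{(1)}}_{Y^{(0)\prime}\,Y^{(1)}}\,
\delta_2(Z)\,S^{red}_Z(t),
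$$
where $Z$ is the diagram with $\tau(Z)=(K;\emptyset,Z^{(1)})$.
\endproclaim

\demo{Proof} Fix an even $N\ge\max(4,|Y|)$ and an admissible $z\in\C^N$. For
every subset $I$,
$$
p_k(z_I^2)+p_k(z_J^2)=p_{2k}(z)=0\qquad(1\le k\le N/2).
$$
As $|Y^{(0)}|\le N/2$, this gives
$S_{Y^{(0)}}([z_I^2])=S_{Y^{(0)}}(-[z_J^2])$. Therefore, by (2) and (3),
$$
S_{Y^{(0)}}([z_I^2])\,S_{Y^{(1)}}([z_J^2])
=(-1)^{|Y^{(0)}|}\sum_{|Z^{(1)}|=n}
LR^{Z^{(1)}}_{Y^{(0)\prime}\,Y^{(1)}}\,
S_\emptyset([z_I^2])\,S_{Z^{(1)}}([z_J^2]).
$$
Multiply by $c_I(z)/\Delta(z)$ and sum over $I$. The diagram $Y$ and all the
$Z$ have $2$-core $K$ and size $|Y|\le N$, so Proposition 1 applies to each
of them with the same $c_I$. We obtain
$$
\delta_2(Y)\,S_Y([z])=(-1)^{|Y^{(0)}|}\sum_{|Z^{(1)}|=n}
LR^{Z^{(1)}}_{Y^{(0)\prime}\,Y^{(1)}}\,\delta_2(Z)\,S_Z([z]).
$$
These Schur functions involve only $t_1,\ldots,t_N$, and $t_2,t_4,\ldots,t_N$
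vanish at $[z]$. So the asserted formula holds at $t=[z]$ for every admissible
$z$. By Proposition 2 it holds identically. \qed
\enddemo

\example{Example} For $Y=(4,3,1^2)$ we have $\tau(Y)=((2,1);(1),(1^2))$ and
$\delta_2(Y)=-1$. Since $S_{(1)}S_{(1^2)}=S_{(2,1)}+S_{(1^3)}$, the diagrams
$Z$ that contribute are $(6,3)$ and $(4,3,2)$, both of $2$-sign $+1$. Hence
$$
S^{red}_{(4,3,1^2)}(t)=S^{red}_{(6,3)}(t)+S^{red}_{(4,3,2)}(t).
$$
The coefficients of $t_1^9/9!$ are the character degrees, $216=48+168$.
\endexample

We close with two remarks, neither of which was used above.

First, the $S^{red}_Y$ span $V=\C[t_1,t_3,\ldots]$, because the $S_Y$ span
$\C[t_1,t_2,\ldots]$. By Theorem 3, those with $Y^{(0)}=\emptyset$ already
span $V$. We count them as in [2]. Put $\phi(q)=\prod_{j\ge1}(1-q^j)$. All
diagrams, counted by size, have generating function $1/\phi(q)$. Under $\tau$
the choice of $Y^{(0)}$ contributes the factor $1/\phi(q^2)$, so the diagrams
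with $Y^{(0)}=\emptyset$ have generating function $\phi(q^2)/\phi(q)$. This is
the Hilbert series of $V$ for $\deg t_j=j$. The spanning family is therefore a
base, which gives the linear independence in [1, Theorem 2].

Second, the argument does not owe its brevity to the modulus $2$. For $r\ge2$,
let $N$ be a multiple of $r$, and let $e(Y)$ count the inversions in the
sequence of residues of $X$ modulo $r$. Removing an $r$-hook of leg length $l$
moves one entry past $l$ entries of other residues, so $(-1)^{e(Y)-e(K)}$ is
the $r$-sign. Laplace expansion into $r$ blocks gives Proposition 1 with a sum
over decompositions $\{1,\ldots,N\}=I_0\sqcup\cdots\sqcup I_{r-1}$ and with
factors $S_{Y^{(k)}}(u_k)$, where $u_k=[z_{I_k}^r]$. Proposition 2, for the
conditions $p_r=p_{2r}=\cdots=p_N=0$, has the same proof because $r$ does not
divide $N-1$. At such points $u_0=-(u_1+\cdots+u_{r-1})$ in the first $N/r$
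coordinates. Applying (2), then the addition formula [10, I.5]
$$
S_A(u_1+\cdots+u_{r-1})=\sum_{B_1,\ldots,B_{r-1}}
LR^A_{B_1\cdots B_{r-1}}\,S_{B_1}(u_1)\cdots S_{B_{r-1}}(u_{r-1})
$$
with $A=Y^{(0)\prime}$, and then (3) in each $u_k$, we obtain
[2, Theorem 3.1], again term by term.

\heading
REFERENCES
\endheading

\item{[1]} S. Ariki, T. Nakajima and H.-F. Yamada, {\it Weight vectors of the
basic $\A$-module and the Littlewood-Richardson rule}, arXiv:q-alg/9502011.

\item{[2]} S. Ariki, T. Nakajima and H.-F. Yamada, {\it Reduced Schur functions
and the Littlewood-Richardson coefficients}, J. London Math. Soc. (2) {\bf 59}
(1999), 396--406; arXiv:q-alg/9506021.

\item{[3]} A. Ayyer and N. Kumari, {\it Factorization of classical characters
twisted by roots of unity}, arXiv:2109.11310.

\item{[4]} J.-B. Gramain and A. Marciuk, {\it Restriction of characters to
subgroups of wreath products and basic sets for the symmetric group},
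arXiv:1908.03474.

\item{[5]} G. James and A. Kerber, {\it The Representation Theory of the
Symmetric Group}, Addison-Wesley, 1981.

\item{[6]} N. Jing and N. Liu, {\it Modular Schur functions and Macdonald
characters}, arXiv:2611.31879.

\item{[7]} B. Leclerc and S. Leidwanger, {\it Schur functions and affine Lie
algebras}, J. Algebra {\bf 210} (1998), 103--144.

\item{[8]} S. Leidwanger, {\it On the various realizations of the basic
representation of $A^{(1)}_{n-1}$ and the combinatorics of partitions},
J. Algebraic Combin. {\bf 14} (2001), 133--144.

\item{[9]} D. E. Littlewood, {\it The Theory of Group Characters and Matrix
Representations of Groups}, 2nd ed., Oxford, 1950.

\item{[10]} I. G. Macdonald, {\it Symmetric Functions and Hall Polynomials},
2nd ed., Oxford, 1995.

\item{[11]} H. Riedtmann, {\it Overlap identities for Littlewood-Schur
functions}, arXiv:1805.07250.

\enddocument
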